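\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\CB}{{\mathcal{B}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\CK}{{\mathcal{K}}}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CT}{{\mathcal{T}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\LL}{{\mathbb{L}}}
\newcommand{\EE}{{\mathrm{E}}}
\newcommand{\Ld}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Characterization of purely infinite labeled graph $C^*$-algebras]
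{An intrinsic characterization of purely infinite labeled graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which separable purely infinite $C^*$-algebras are stably isomorphic to labeled graph $C^*$-algebras, with no restriction on the ideal lattice. They are the nuclear algebras of real rank zero whose ideals satisfy the UCT, whose quotients have free $K_1$-groups, and for which linear independence of $K_1$-classes modulo primes is an open condition on the space of ideals. We also prove that the inductive limits of these algebras are described by dropping the last condition and replacing `free' by `torsion-free'.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
One of the basic questions about a class of $C^*$-algebras given by generators and relations is how to recognize its members without reference to the generators. For graph $C^*$-algebras that are purely infinite in the sense of Kirchberg and R\o rdam \cite{KR1}, answers have been found by combining a classification theorem with a computation of the range of its invariant. In the simple case, the Kirchberg--Phillips theorem and a construction of Szyma\'nski give the following.

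\begin{thm} {\rm (\cite{Sz})}
A stable Kirchberg algebra is isomorphic to a graph $C^*$-algebra if and only if it satisfies the UCT and its $K_1$-group is free.
\end{thm}

\noindent
Non-simple versions were obtained for algebras with one non-trivial ideal in \cite{EKTW}, for at most four primitive ideals in \cite{ARR}, and for finitely many ideals under a cancellation hypothesis in \cite{Be}. A typical result concerns the finite spaces known as accordion spaces:

\begin{thm} {\rm (\cite[Corollary 10.1]{ABK})}
Let $A$ be separable, nuclear, stable and purely infinite, and let $\Prim(A)$ be an accordion space. Then $A$ is isomorphic to a graph $C^*$-algebra if and only if it has real rank zero and its simple subquotients satisfy the UCT and have free $K_1$-groups.
\end{thm}

The labeled graph $C^*$-algebras of Bates and Pask \cite{BP} form a strictly larger class, even among simple algebras \cite{JKKP}. Jeong, Kang and Park \cite{JKP} proved that the $C^*$-algebra of a strongly disagreeable labeled space is purely infinite precisely when its generating projections are properly infinite. Carlsen and Kang \cite{CK} then showed that pure infiniteness forces all ideals to be gauge-invariant. These results concern a given labeled space, and they leave open which purely infinite $C^*$-algebras actually occur. The present paper answers this question up to stable isomorphism.

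All the recognition theorems quoted above assume that there are finitely many ideals, whereas a purely infinite labeled graph $C^*$-algebra can have the ideal lattice of any separable AF algebra (Corollary~\ref{cor}). In this generality there is a further obstruction, which concerns the way $K_1$ varies from one quotient to another.

\vskip 1pc

After collecting background material in Section 2, we introduce in Section 3 two conditions on a $C^*$-algebra $A$ (see Definition~\ref{FO} for the precise form):
\begin{enumerate}
\item[(F)] $K_1(A/I)$ is free for every ideal $I$;
\item[(O)] $K_1$-classes which are linearly independent modulo primes in $A/I$ remain so in $A/I'$ for all ideals $I'$ near $I$.
\end{enumerate}
Both hold for purely infinite labeled graph $C^*$-algebras. Condition (O) is automatic if there are finitely many ideals, but it can fail for a split extension of graph $C^*$-algebras whose $K$-groups are all free (Example~\ref{example}).

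\vskip 1pc

In Section 4, the $K$-theory of a $C^*$-algebra of real rank zero is encoded in a two-term complex of groups filtered by the ideal lattice. We show that under (F) and (O) both terms can be taken to be groups of integer-valued functions on zero-dimensional spaces. In Section 5, every complex of this kind is realized by a labeled space with the prescribed ideal lattice. Section 6 combines these two steps with Kirchberg's classification theorem to give the main result.

\begin{thm} {\rm (Theorem~\ref{main})}
For a nonzero separable purely infinite $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is stably isomorphic to $C^*(E,\CL,\CE)$ for a strongly disagreeable labeled space $(E,\CL,\CE)$.
\item[(b)] $A$ is stably isomorphic to a labeled graph $C^*$-algebra.
\item[(c)] $A$ is nuclear and has real rank zero, all its ideals satisfy the UCT, and it satisfies {\rm (F)} and {\rm (O)}.
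\end{enumerate}
\end{thm}

\noindent
This class is not closed under inductive limits, and the same methods identify the limits.

\begin{thm} {\rm (Theorem~\ref{limits})}
Let $A$ be nonzero, separable and purely infinite. Then $A\otimes\CK$ is the inductive limit of a sequence of stabilized purely infinite labeled graph $C^*$-algebras if and only if $A$ is nuclear and has real rank zero, all its ideals satisfy the UCT, and all its quotients have torsion-free $K_1$-groups.
\end{thm}

Several ideas in the proofs have earlier sources. Short resolutions in ideal-related $KK$-theory were applied to graph $C^*$-algebras with finitely many ideals by Bentmann and Meyer \cite{BM}. The passage from finite to infinite ideal lattices rests on the work of Dadarlat and Meyer \cite{DM} and Gabe \cite{G1}. Proposition~\ref{split} is a filtered analogue of the theorem of Raynaud and Gruson \cite{RG} that countably generated flat Mittag-Leffler modules are projective. Lemma~\ref{amalgam} is a variant of a construction of Dobbertin \cite{Do}, and the $2\times2$ matrix in Theorem~\ref{realize} is modeled on one used by Katsura \cite{K2}.

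\section{Preliminaries}

Ideals of $C^*$-algebras are closed and two-sided, and a sum of ideals means the closed sum. We write $\N=\{0,1,2,\dots\}$, and $G/n=G/nG$ for an abelian group $G$ and $n\in\N$.

\subsection{Labeled spaces and Boolean dynamical systems}

Let $E$ be a countable directed graph and $\CL$ a map from $E^1$ onto an alphabet. For $V\subset E^0$ and a letter $a$, put
$$r(V,a)=\{r(e): s(e)\in V,\ \CL(e)=a\},\qquad r(a)=r(E^0,a).$$
We call $(E,\CL,\CB)$ a {\it labeled space} if $\CB$ is a family of subsets of $E^0$ that contains every $r(a)$ and is closed under finite unions, finite intersections, relative complements and the maps $r(\cdot,a)$. The smallest such family is denoted by $\CE$.

\vskip 1pc
\noindent
{\bf Assumption.} We keep the conventions of \cite{JKP}. Thus $E$ has no sinks, the maps $r(\cdot,a)$ preserve intersections in $\CB$ ({\it weakly left-resolving}), and for $V\in\CB$ and $k\geq1$ only finitely many words label paths of length $k$ that start in $V$ ({\it set-finite}) or end in $V$ ({\it receiver set-finite}). We also assume that $\CB$ is countable, as $\CE$ always is.
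\vskip 1pc

Write $\theta_a(V)=r(V,a)$ and $R_a=r(a)$. The {\it labeled graph $C^*$-algebra} $C^*(E,\CL,\CB)$ is the universal $C^*$-algebra generated by projections $p_V$, $V\in\CB$, and partial isometries $s_a$ subject to
\begin{enumerate}
\item[(i)] $p_\emptyset=0$, $p_{V\cap W}=p_Vp_W$, $p_{V\cup W}=p_V+p_W-p_{V\cap W}$,
\item[(ii)] $p_Vs_a=s_ap_{\theta_a(V)}$ and $s_a^*s_b=\delta_{a,b}\,p_{R_a}$,
\item[(iii)] $p_V=\sum_a s_ap_{\theta_a(V)}s_a^*$.
\end{enumerate}

To handle quotients we use the Boolean dynamical systems of \cite{COP}. A countable, not necessarily unital, Boolean algebra will be identified with the algebra $\CB(\Om)$ of compact open subsets of its Stone space $\Om$, and we set $\Z(\Om)=C_c(\Om,\Z)$. This group is free, being the union of an increasing sequence of finitely generated pure subgroups. A Boolean homomorphism $\theta$ induces a group homomorphism $\theta_*:1_V\mapsto 1_{\theta(V)}$. We say that $\theta$ has {\it compact domain} if there is $D\in\CB(\Om)$ with $\theta(V)=\theta(V\cap D)$ for all $V$. Its {\it range} is then $\theta(D)$.

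A {\it regular system} $(\Om,\theta)$ is a countable family of Boolean endomorphisms $\theta_a$ of $\CB(\Om)$ with compact domains, such that $\{a:\theta_a(V)\neq\emptyset\}$ is finite and nonempty whenever $V\neq\emptyset$. Its $C^*$-algebra $C^*(\Om,\theta)$ is defined by (i)--(iii), with $R_a$ the range of $\theta_a$. Its {\it adjacency operator} is
$$\Phi=\sum_a\theta_{a*}:\Z(\Om)\to\Z(\Om).$$

\begin{remarks}\label{basics}
\begin{enumerate}
\item[(a)] $C^*(\Om,\theta)$ is the Cuntz--Pimsner algebra of the correspondence $\bigoplus_aC(R_a)$ over $C_0(\Om)$, where $1_V$ acts on the $a$-th summand as multiplication by $1_{\theta_a(V)}$ (see \cite{BCP,COP}). The left action is injective and by compact operators. By \cite{K1}, $C^*(\Om,\theta)$ is nuclear and satisfies the UCT.

\item[(b)] Every labeled graph $C^*$-algebra is stably isomorphic to the $C^*$-algebra of a regular system. Indeed, partition the Stone space of $\CB$ into compact open sets $D_k$ and put $\theta_{a,k}(V)=r(V\cap D_k,a)$. The elements $p_V$ and $p_{D_k}s_a$ satisfy (i)--(iii) for this regular system, so by the gauge-invariant uniqueness theorem \cite{K1} they generate a copy of its $C^*$-algebra. This copy is the hereditary subalgebra generated by the $p_V$, which is full.
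\end{enumerate}
\end{remarks}

\subsection{Ideals and $K$-theory of regular systems}

An ideal $H$ of $\CB(\Om)$ is {\it hereditary} if it is invariant under all $\theta_a$, and {\it saturated} if it contains every $V$ for which all $\theta_a(V)$ lie in $H$. The gauge-invariant ideals of $C^*(\Om,\theta)$ are the ideals $I_H$ generated by $\{p_V:V\in H\}$ for hereditary saturated $H$, and $H=\{V:p_V\in I_H\}$. The quotient by $I_H$ is the $C^*$-algebra of the regular system induced on the closed set $\Om^H=\Om\setminus\bigcup_{V\in H}V$ (\cite[Section 10]{COP}).

The {\it mapping cone} of a homomorphism $j:C\to A$ is
$$M=\{(c,f)\in C\oplus C_0((0,1],A): f(1)=j(c)\}.$$
It is an extension of $C$ by the suspension $SA$. We use $K$-theory with coefficients \cite{Sc}, with the convention $K_*(A;\Z/0)=K_*(A)$.

\begin{lem}\label{cone}
Let $M$ be the mapping cone of a homomorphism $C_0(\Om)\to A$, and suppose that $K_1(M)=0$. Let $d:K_0(M)\to\Z(\Om)$ be induced by the quotient map. Then $K_0(A)=\operatorname{coker}d$, and for $n$ zero or prime
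$$K_1(A;\Z/n)=\ker\big(d:K_0(M)/n\to\Z(\Om)/n\big).$$
These identifications are natural and compatible with reduction modulo primes.
\end{lem}

\begin{proof}
By the Bockstein sequences, $K_0(M;\Z/n)=K_0(M)/n$, while the groups of $C_0(\Om)$ with coefficients are $\Z(\Om)/n$ in degree $0$ and zero in degree $1$. Now apply the six-term sequence of $0\to SA\to M\to C_0(\Om)\to0$.
\end{proof}

The $K$-theory computation of \cite{BCP,COP} will be needed in the following form.

\begin{lem}\label{toeplitz}
Let $(\Om,\theta)$ be a regular system, let $H$ be hereditary and saturated, and let $M_H$ be the mapping cone of $C_0(\Om^H)\to C^*(\Om,\theta)/I_H$. Then $K_1(M_H)=0$ and $K_0(M_H)\cong\Z(\Om^H)$, compatibly with the quotient maps for $H\subset H'$. Under this isomorphism $d$ is induced by $1-\Phi$.
\end{lem}

\begin{proof}
Let $\CT_H$ be the Toeplitz algebra of the quotient system, defined by (i) and (ii) alone, and let $J_H$ be the kernel of $\pi:\CT_H\to C^*(\Om,\theta)/I_H$. By \cite[Section 8]{K1}, the inclusion $C_0(\Om^H)\to\CT_H$ is an isomorphism on $K$-theory, and
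$$1_V\mapsto p_V-\sum_as_ap_{\theta_a(V)}s_a^*$$
embeds $C_0(\Om^H)$ as a full corner of $J_H$. Both $M_H$ and $J_H$ map to the mapping cone of $\pi$, inducing isomorphisms on $K$-theory. All these maps commute with the quotient maps, and the displayed projection has class $(1-\Phi)1_V$ in $K_0(\CT_H)$.
\end{proof}

\subsection{Ideal-related $\EE$-theory}

Let $X$ be the primitive ideal space of a separable $C^*$-algebra. A {\it $C^*$-algebra over $X$} is a separable $C^*$-algebra $D$ with ideals $D(U)$, indexed by the open sets $U\subset X$, such that $U\mapsto D(U)$ preserves finite infima and arbitrary suprema. It is {\it tight} if this map is an isomorphism onto the ideal lattice of $D$. The {\it bootstrap class} consists of the separable $C^*$-algebras that are $\EE$-equivalent to commutative ones. It contains the nuclear algebras satisfying the UCT and has the two-out-of-three property for exact triangles.

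\begin{remarks}\label{Etheory}
The following facts are taken from \cite{DM}.
\begin{enumerate}
\item[(a)] The groups $\EE(X;D,D')$ are the morphism groups of a triangulated category in which countable $c_0$-sums are coproducts. The mapping cone of an $X$-equivariant homomorphism $C\to A$ is a $C^*$-algebra $M$ over $X$, and $SA\to M\to C\to A$ is an exact triangle.

\item[(b)] An element of $\EE(X;D,D')$ is invertible if its image in $\EE(D(U),D'(U))$ is invertible for every $U$. If all $D(U)$ and $D'(U)$ are in the bootstrap class, it is therefore enough that the maps $K_*(D(U))\to K_*(D'(U))$ be bijective.

\item[(c)] Let $X_n$ be the finite $T_0$-quotient of $X$ determined by the first $n$ members of a countable basis. There is an exact sequence
$$0\to{\varprojlim}^1\EE_1(X_n;D,D')\to\EE(X;D,D')\to\varprojlim\EE(X_n;D,D')\to0.$$

\item[(d)] Let $\xi\in X_n$ have minimal open neighborhood $U_\xi$, and let $\mathbb C_\xi$ be the algebra $\mathbb C$ concentrated at $\xi$. Then $\EE_*(X_n;\mathbb C_\xi,D)=K_*(D(U_\xi))$.
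\end{enumerate}
\end{remarks}

\subsection{Purely infinite $C^*$-algebras}

A $C^*$-algebra is {\it purely infinite} if all its nonzero positive elements are properly infinite \cite{KR1}.

\begin{remarks}\label{pi}
\begin{enumerate}
\item[(a)] A separable purely infinite $C^*$-algebra $A$ has real rank zero if and only if $\Prim(A)$ has a basis of compact open sets and $K_0(J)\to K_0(J/I)$ is onto for all ideals $I\subset J$ (\cite[Theorem 4.2]{PR}). If in addition $A$ is nuclear and stable, then $A\cong A\otimes\CO_\infty$ (\cite{KR2,PR}).

\item[(b)] If the $C^*$-algebra of a regular system is purely infinite, then all its ideals are gauge-invariant (\cite{CK}).

\item[(c)] Suppose that $(E,\CL,\CE)$ is strongly disagreeable in the sense of \cite{JKP}. Then all ideals of $C^*(E,\CL,\CE)$ are gauge-invariant, and the algebra is purely infinite if every nonzero $p_V$ is properly infinite (\cite[Section 4]{JKP}). We need only the following sufficient condition for being strongly disagreeable, which is immediate from the criterion in \cite[Section 3.1]{JKP}: for every hereditary saturated $H$ and every $V\notin H$, there are at least two letters $a$ with $r(V,a)\notin H$.
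\end{enumerate}
\end{remarks}

The next theorem is due to Kirchberg \cite{Ki} in terms of $KK(X)$; see \cite{G2} for a proof. For the algebras in question, $KK(X)$ agrees with $\EE(X)$ by \cite{G1}. A homomorphism $\varphi:B\to A$ of tight $C^*$-algebras over $X$ is {\it $X$-full} if $\varphi^{-1}(A(U))=B(U)$ for all $U$.

\begin{thm}\label{kirchberg}
Let $A$ and $B$ be nuclear, stable, $\CO_\infty$-stable, tight $C^*$-algebras over $X$.
\begin{enumerate}
\item[(a)] If $\EE(X;B,A)$ contains an invertible element, then $B\cong A$.
\item[(b)] Every element of $\EE(X;B,A)$ is represented by an $X$-full homomorphism, and two $X$-full homomorphisms with the same class are approximately unitarily equivalent.
\end{enumerate}
\end{thm}

\section{$K_1$-groups of purely infinite labeled graph $C^*$-algebras}

\subsection{Conditions (F) and (O)}

We give the set $\Id(A)$ of ideals of $A$ the topology generated by the sets $\{I:L\not\subset I\}$, $L\in\Id(A)$. On $\Prim(A)$ it induces the Jacobson topology. We regard $\Id(A/J)$ as the subspace of ideals containing $J$.

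\begin{dfn}\label{FO}
Let $J\subset I$ be ideals of $A$, and let $n$ be zero or a prime. Elements $x_1,\dots,x_m\in K_1(A/J;\Z/n)$ are {\it independent modulo $I$} if, for every prime $p$ dividing $n$, their images in $K_1(A/I;\Z/p)$ are linearly independent over $\Z/p$. (For $n=0$ this refers to all primes.) We say that $A$ satisfies
\begin{enumerate}
\item[(F)] if $K_1(A/I)$ is free for every ideal $I$;
\item[(O)] if, for all $J$, $n$ and $x_1,\dots,x_m$ as above, the ideals modulo which $x_1,\dots,x_m$ are independent form an open subset of $\Id(A/J)$.
\end{enumerate}
\end{dfn}

\noindent
Both conditions are invariant under stable isomorphism. Independence passes from $I$ to smaller ideals containing $J$. Hence (O) is automatic if $\Id(A)$ is finite, since $\{I':I'\subset I\}$ is then open.

\begin{prop}\label{necessary}
Let $B$ be a labeled graph $C^*$-algebra. If $B$ is purely infinite, then it is nuclear and has real rank zero, all its ideals satisfy the UCT, and it satisfies {\rm (F)} and {\rm (O)}.
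\end{prop}

\begin{proof}
By Remarks~\ref{basics}.(b) and \ref{pi}.(b), we may assume that $B=C^*(\Om,\theta)$ for a regular system and that every ideal is of the form $I_H$. All quotients of $B$ are then nuclear and satisfy the UCT, hence so do all ideals. By Lemmas~\ref{cone} and \ref{toeplitz}, $K_0(B/I_H)$ is generated by the classes of the $p_V$, and
$$K_1(B/I_H;\Z/n)\subset\Z(\Om^H)/n$$
naturally in $H$ and $n$. Taking $n=0$ gives (F).

Let $x_1,\dots,x_m\in K_1(B/J;\Z/n)$, and represent them as $x_i=\sum_kt_{ik}1_{V_k}$ with finitely many disjoint sets $V_k$ and integers $t_{ik}$. For $I_H\supset J$, the image of $1_{V_k}$ in $\Z(\Om^H)/p$ is zero if $V_k\in H$, and the remaining images are linearly independent. So the $x_i$ are independent modulo $I$ exactly when the columns of $(t_{ik})$ with $p_{V_k}\notin I$ have rank $m$ modulo each prime dividing $n$. This property persists for every $I'\supset J$ containing none of those $p_{V_k}$, which proves (O).

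Finally, $K_0(B)\to K_0(B/I)$ is onto for every $I$, so $K_1(I)\to K_1(B)$ is injective. Then $K_1(I)\to K_1(J)$ is injective for $I\subset J$, that is, $K_0(J)\to K_0(J/I)$ is onto. Since every ideal is generated by projections, $B$ has real rank zero by Remarks~\ref{pi}.(a), as anticipated in \cite{CK}.
\end{proof}

\subsection{Examples: extensions of graph $C^*$-algebras which fail (O)}

\begin{ex}\label{example}
Let $D$ and $D_k$, $k\geq1$, be stable UCT Kirchberg algebras with free $K_1$-groups, and let $\varphi_k:D\to D_k$ be embeddings. Set
$$A=\Big\{(x,(x_k))\in D\oplus\prod_kD_k:\ \|x_k-\varphi_k(x)\|\to0\Big\}.$$
This is a split extension of the graph $C^*$-algebra $D$ by the graph $C^*$-algebra $\bigoplus_kD_k$. Each ideal and each quotient of $A$ is either a sum of some of the $D_k$ or a split extension of $D$ by such a sum. Hence $A$ is nuclear, purely infinite and of real rank zero, its ideals satisfy the UCT, and (F) holds. The kernels $I_k$ of the maps $A\to D_k$ converge in $\Id(A)$ to the kernel $I_\infty$ of $A\to D$.
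\begin{enumerate}
\item[(i)] Take $D=\CO_{p+1}\otimes\CK$ with $p$ prime, and $D_k=\CO_2\otimes\CK$. All quotients of $A$ have $K_1=0$. The generator of $K_1(A;\Z/p)\cong\Z/p$ is independent modulo $I_\infty$, but modulo no $I_k$.
\item[(ii)] Take $D_k=D$ with $K_0(D)=0$ and $K_1(D)=\Z$, and let $\varphi_k$ act on $K_1$ as multiplication by the $k$-th prime. All $K$-groups of all quotients of $A$ are free. The image in $K_1(A)$ of the generator of $K_1(D)$ under the splitting is independent modulo $I_\infty$, but modulo no $I_k$.
\end{enumerate}
In both cases (O) fails, so $A$ is not stably isomorphic to any labeled graph $C^*$-algebra.
\end{ex}

\section{Groups filtered by an ideal lattice}

In this section and the next, we fix a nonzero separable stable $C^*$-algebra $A$ of real rank zero. Put $X=\Prim(A)$ and $\Ld=\Id(A)$. We index the ideals of a $C^*$-algebra over $X$ by $\Ld$ rather than by open sets. Let $\Ld_c$ be the countable set of ideals generated by a projection. It is closed under finite sums, and every ideal is the sum of the members of $\Ld_c$ it contains. The members of $\Ld_c$ are {\it compact}: if one of them lies in a sum of ideals, then it lies in a finite subsum.

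\subsection{$\Ld$-groups and $\Ld$-spaces}

\begin{dfn}
A {\it $\Ld$-group} is a countable abelian group $P$ with subgroups $P(I)$, $I\in\Ld$, such that $P(0)=0$, $P(A)=P$, and $I\mapsto P(I)$ preserves finite intersections and arbitrary sums. We write $P_I=P/P(I)$, and call $P$ {\it free} if every $P_I$ is a free abelian group. A {\it morphism} is a homomorphism $f:P\to Q$ with $f(P(I))\subset Q(I)$ for all $I$. It is a {\it strict surjection} if equality always holds.
\end{dfn}

The kernel $K$ of a strict surjection $f:P\to Q$ is a $\Ld$-group with $K(I)=K\cap P(I)$. To see that finite sums are preserved, let $x+y\in K$ with $x\in P(I)$ and $y\in P(J)$. Then $f(x)\in Q(I\cap J)$ has a preimage $z\in P(I\cap J)$, and $x+y=(x-z)+(y+z)$. As $K_I\subset P_I$, the kernel is free if $P$ is.

By a {\it complex} we mean a morphism $d:P\to Q$. A {\it chain map} is a commuting square of morphisms. It is a {\it quasi-isomorphism} if, for every $I$, it induces isomorphisms on the kernel and the cokernel of $P(I)\to Q(I)$. By the snake lemma, a chain map is a quasi-isomorphism whenever
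\begin{equation}\label{qi}
\begin{array}{l}
\text{its two components are strict surjections, and the differential}\\
\text{restricts to an isomorphism of $\Ld$-groups between their kernels.}
\end{array}
\end{equation}

\begin{dfn}
A {\it $\Ld$-space} is the Stone space $\Om$ of a countable Boolean algebra together with a map $\iota:\CB(\Om)\to\Ld_c$ such that
\begin{enumerate}
\item[(i)] $\iota(V\cup W)=\iota(V)+\iota(W)$, and $\iota(V)=0$ if and only if $V=\emptyset$,
\item[(ii)] if $\iota(V)\subset I_1+I_2$, then $V=V_1\sqcup V_2$ with $\iota(V_1)\subset I_1$ and $\iota(V_2)\subset I_2$.
\end{enumerate}
\end{dfn}

It is enough to check (ii) for $I_1,I_2\in\Ld_c$. Let $\Om_I$ be the union of the sets $V$ with $\iota(V)\subset I$. The ideals $C_0(\Om_I)$ make $C_0(\Om)$ a $C^*$-algebra over $X$. The subgroups $\Z(\Om_I)$ make $\Z(\Om)$ a free $\Ld$-group, with $\Z(\Om)_I=\Z(\Om\setminus\Om_I)$. A countable disjoint union of $\Ld$-spaces is a $\Ld$-space.

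For a $\Ld$-group $P$, consider the countable monoid
$$\mathcal M(P)=\{(J,x):J\in\Ld_c,\ x\in P(J)\}$$
with coordinatewise addition. A {\it measure} is a map from a Boolean algebra to $\mathcal M(P)$ which sends $\emptyset$ to $0$ and disjoint unions to sums.

\begin{lem}\label{amalgam}
Let $P$ be a $\Ld$-group and $m\in\mathcal M(P)$. Let $\mu_1,\mu_2$ be measures of total mass $m$ on countable unital Boolean algebras $\CB_1,\CB_2$. Then there are a compact $\Ld$-space $\Om$, a morphism $\rho:\Z(\Om)\to P$, and unital Boolean homomorphisms $\theta_k:\CB_k\to\CB(\Om)$ such that
$$\big(\iota(\theta_k(V)),\,\rho(1_{\theta_k(V)})\big)=\mu_k(V)\qquad(V\in\CB_k,\ k=1,2).$$
Moreover, there is a strict surjection $\Z(\Om')\to P$, where $\Om'$ is a $\Ld$-space on which $\iota$ takes every value in $\Ld_c$.
\end{lem}

\begin{proof}
We first show that $\mathcal M(P)$ has the refinement property. Suppose $(J_1,x_1)+(J_2,x_2)=(J_1',x_1')+(J_2',x_2')$. Write $x_i=y_{i1}+y_{i2}$ with $y_{ij}\in P(J_i\cap J_j')$. The element
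$$z=x_1'-y_{11}-y_{21}=-(x_2'-y_{12}-y_{22})$$
lies in $P(J_1'\cap J_2')$, so $z=z_1+z_2$ with $z_i\in P(J_i\cap J_1'\cap J_2')$. The elements $x_{i1}=y_{i1}+z_i$ and $x_{i2}=y_{i2}-z_i$ have row sums $x_i$ and column sums $x_j'$. By compactness, sufficiently large $J_{ij}\in\Ld_c$ inside $J_i\cap J_j'$ have row sums $J_i$ and column sums $J_j'$, and satisfy $x_{ij}\in P(J_{ij})$. Refinement of longer sums follows by induction.

We construct $\Om$ as an inverse limit of finite sets whose points carry nonzero weights in $\mathcal M(P)$, the weight of a point being the sum of the weights of its preimages. Start with one point of weight $m$ (or with the empty set if $m=0$). Suppose that the total weight of a subset $Y$ of the current finite set is written as $m_1+m_2$. By refinement we can split each point of $Y$ in two, discarding points of weight zero, so that $Y$ becomes a disjoint union of sets of weights $m_1$ and $m_2$. We use this operation for two kinds of tasks.

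First, exhaust $\CB_k$ by finite subalgebras, each obtained from the previous one by splitting an atom $V=V_1\sqcup V_2$. If $\theta_k(V)$ has been defined, split it according to $\mu_k(V_1)+\mu_k(V_2)$, and call the parts $\theta_k(V_1)$ and $\theta_k(V_2)$.

Second, consider a set of weight $(J,x)$ that has already been constructed, and $I_1,I_2\in\Ld_c$ with $J\subset I_1+I_2$. Since $J=J\cap I_1+J\cap I_2$, we can write $(J,x)=(J_1,x_1)+(J_2,x_2)$ with $J_i\subset I_i$, and we split the set accordingly.

Each stage creates countably many tasks, so all tasks can be carried out in a single sequence. In the limit, the two coordinates of the weight define $\iota$ and $\rho$.

For the last assertion, apply this to every $m\neq0$ with $\CB_k=\{\emptyset,1\}$, and take the disjoint union.
\end{proof}

\subsection{A splitting theorem}

Let $\LL$ be a finite sublattice of $\Ld$ containing $0$ and $A$, and let $\Xi$ be the set of its nonzero join-irreducible elements. For $\xi\in\Xi$, let $\xi^\perp$ be the sum of the members of $\LL$ that do not contain $\xi$. By distributivity $\xi\not\subset\xi^\perp$, and $\xi_-=\xi\cap\xi^\perp$ is the largest member of $\LL$ properly contained in $\xi$.

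If $P$ is a free $\Ld$-group, then $P(\xi)/P(\xi_-)$ is free, so we can choose free groups $P^\xi$ with $P(\xi)=P(\xi_-)\oplus P^\xi$. Then
\begin{equation}\label{decomp}
P(I)=\bigoplus_{\xi\subset I}P^\xi\qquad(I\in\LL).
\end{equation}
Indeed, these groups span $P(I)$ by induction on $I$. If $\sum_\eta x_\eta=0$ with $x_\eta\in P^\eta$, and $\xi$ is maximal with $x_\xi\neq0$, then $x_\xi\in P(\xi)\cap P(\xi^\perp)=P(\xi_-)$, which is impossible.

\begin{dfn}
Let $P$ be a free $\Ld$-group. The {\it content} of $x=(x_1,\dots,x_m)\in P^m$ at $I$ is the subgroup
$$c_x(I)=\{(\phi(x_1),\dots,\phi(x_m)):\phi\in\operatorname{Hom}(P_I,\Z)\}\subset\Z^m.$$
We call $P$ {\it finitely determined} if for every tuple $x$ there is a finite set $\mathcal S\subset\Ld$ such that $c_x(I)$ depends only on $\{J\in\mathcal S:J\subset I\}$.
\end{dfn}

The content decreases as $I$ increases. Each $\Z(\Om)$ is finitely determined: if $x_i=\sum_kt_{ik}1_{V_k}$ with disjoint $V_k$, then $c_x(I)$ is spanned by the columns of $(t_{ik})$ with $\iota(V_k)\not\subset I$.

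\begin{prop}\label{split}
Let $\ep:Q\to P$ be a strict surjection of free $\Ld$-groups, with $P$ finitely determined. Let $m\geq0$, $q\in Q^m$ and $x=\ep(q)$, and assume that $c_q(I)\subset c_x(I)$ for all $I$. Then there is a morphism $s:P\to Q$ with $\ep s=1$ and $s(x)=q$. In particular, $\ep$ splits.
\end{prop}

\begin{proof}
Given $y\in P$, we find $r\in Q$ with $\ep(r)=y$ and $c_{(q,r)}(I)\subset c_{(x,y)}(I)$ for all $I$. Choose $\LL$ containing a finite set $\mathcal S$ for the tuple $(x,y)$. Decompose $P$ and $K=\ker\ep$ as in (\ref{decomp}). Lifting a basis of each $P^\xi$ to $Q(\xi)$ gives a homomorphism $\sigma:P\to Q$ with $\ep\sigma=1$ and
$$Q(I)=\sigma(P(I))\oplus\bigoplus_{\xi\subset I}K^\xi\qquad(I\in\LL).$$
Let $(b_j)$ be the union of bases of the groups $K^\xi$, say $b_j\in K^{\xi_j}$. Write $q=\sigma(x)+\sum_jv_jb_j$ with vectors $v_j\in\Z^m$, almost all zero. The coordinate functional of $b_j$, extended by zero on $\sigma(P)$, vanishes on $Q(\xi_j^\perp)$. Hence
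$$v_j\in c_q(\xi_j^\perp)\subset c_x(\xi_j^\perp).$$
So there are integers $w_j$, almost all zero, with $(v_j,w_j)\in c_{(x,y)}(\xi_j^\perp)$. Put $r=\sigma(y)+\sum_jw_jb_j$.

Let $I\in\LL$, and let $\phi:Q\to\Z$ vanish on $Q(I)$. Then
$$\phi(q,r)=\phi\sigma(x,y)+\sum_{\xi_j\not\subset I}\phi(b_j)(v_j,w_j).$$
The first term lies in $c_{(x,y)}(I)$ because $\phi\sigma$ vanishes on $P(I)$. The others do as well, because $\xi_j\not\subset I$ implies $I\subset\xi_j^\perp$. For arbitrary $I\in\Ld$, let $I^\flat$ be the largest member of $\LL$ contained in $I$. Then
$$c_{(q,r)}(I)\subset c_{(q,r)}(I^\flat)\subset c_{(x,y)}(I^\flat)=c_{(x,y)}(I),$$
so $r$ has the required property.

Now extend $x$ to a sequence $(x_i)$ exhausting $P$, and choose lifts $q_i$ successively in this way. If $\sum_ia_ix_i\in P(I)$, then the vector $(a_i)$ annihilates the content at $I$ of a long initial segment of $(x_i)$, and hence that of the same segment of $(q_i)$. As $Q_I$ is free, $\sum_ia_iq_i\in Q(I)$. The case $I=0$ shows that $s(x_i)=q_i$ defines a homomorphism, and the general case shows that it is a morphism.
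\end{proof}

\subsection{The complex of a $C^*$-algebra of real rank zero}

Call a $C^*$-algebra $D$ over $X$ {\it even} if $K_1(D(I))=K_1(D/D(I))=0$ for all $I$. The groups $K_0(D(I))$ then embed in $K_0(D)$, with quotients $K_0(D/D(I))$. By the Mayer--Vietoris sequence and continuity of $K_0$, they make $K_0(D)$ a $\Ld$-group.

\begin{lem}\label{complexA}
There are a $\Ld$-space $\Om$ and an $X$-equivariant embedding $C_0(\Om)\to A$ whose mapping cone $M$ is even.
\end{lem}

\begin{proof}
A projection $e\in I_1+I_2$ is a sum of orthogonal projections $e_1\in I_1$ and $e_2\in I_2$. Indeed, $eI_1e$ maps onto the unital algebra $eAe/eI_2e$ and has an approximate unit of projections, so one of these projections maps to the unit.

Since $A$ is stable, there are mutually orthogonal projections representing all Murray--von Neumann classes in $A$. Subdivide them repeatedly, so that every projection $e$ obtained is eventually split along every pair $I_1,I_2\in\Ld_c$ with $e\in I_1+I_2$. The resulting projections generate a commutative subalgebra $C=C_0(\Om)$. If $\iota(V)$ is the ideal of $A$ generated by $1_V$, then $\Om$ is a $\Ld$-space and $C(I)=C\cap I$.

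The group $K_0(I)$ is generated by classes of projections in $I$, so $K_0(C(I))\to K_0(I)$ is onto. Projections lift from $A/I$, so $K_0(C/C(I))\to K_0(A/I)$ is onto as well. The cokernels of these two maps are $K_1(M(I))$ and $K_1(M/M(I))$.
\end{proof}

Fix such an embedding. Put $P=K_0(M)$ and $Q=\Z(\Om)$, and call the induced morphism $d:P\to Q$ the {\it complex of $A$}. By Lemma~\ref{cone},
\begin{equation}\label{K1}
K_1(A/I;\Z/n)=\ker(P_I/n\to Q_I/n)
\end{equation}
naturally in $I$ and $n$. In particular, $P_I$ is an extension of a subgroup of the free group $Q_I$ by $K_1(A/I)$. Thus $P_I$ is free, or torsion-free, whenever $K_1(A/I)$ is.

\begin{prop}\label{fd}
If $A$ satisfies {\rm (F)} and {\rm (O)}, then $P$ is free and finitely determined. Consequently, $P\oplus\Z(\Om'')\cong\Z(\Om'')$ for some $\Ld$-space $\Om''$.
\end{prop}

\begin{proof}
We have just seen that $P$ is free. The map $I\mapsto\{J\in\Ld_c:J\subset I\}$ identifies $\Ld$ with the subsets of $\Ld_c$ that contain $0$ and are closed downward and under finite sums. These form a closed subset of $\{0,1\}^{\Ld_c}$. In this proof $\Ld$ carries the resulting compact topology, which is finer than the one used in (O). It suffices to show that each $c_x$ is locally constant, since it then depends on finitely many coordinates.

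Call a tuple in $P$ {\it unimodular at $I$} if it is linearly independent in $P_I/p$ for every prime $p$. As $P_I$ is free, this means that its image is a basis of a direct summand of $P_I$.

\vskip .5pc
\noindent
{\bf Claim}. If $y\in P^m$ is unimodular at $I$, then it is unimodular at all $I'$ near $I$.
\vskip .5pc

Write $d(y_i)=\sum_kt_{ik}1_{V_k}$ with finitely many disjoint sets $V_k$. Let $\mathcal N$ be the neighborhood of $I$ consisting of the ideals that contain exactly the same $\iota(V_k)$ as $I$ does. Its least element is the sum $J$ of those $\iota(V_k)$. For $I'\in\mathcal N$, the group
$$N_n=\Big\{a\in\Z^m:\ \sum_ia_id(y_i)=0\text{ in }Q_{I'}/n\Big\}$$
is the kernel modulo $n$ of the integer matrix $(t_{ik})_{\iota(V_k)\not\subset I}$, so it does not depend on $I'$. The group $N_0$ is a direct summand of $\Z^m$, and $N_p=N_0+p\Z^m$ for all primes $p$ outside a finite set $\Pi$.

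By (\ref{K1}), the map $a\mapsto\sum_ia_iy_i$ turns a basis of $N_0$ into a family in $K_1(A/J)$. For each $p\in\Pi$, it turns a basis of $N_p/p\Z^m$ into a family in $K_1(A/J;\Z/p)$. Each of these finitely many families is independent modulo $I$, since $y$ is unimodular at $I$. By (O), they are all independent modulo every $I'\in\mathcal N$ close enough to $I$. For such $I'$ and any prime $p$, a relation $\sum_ia_iy_i=0$ in $P_{I'}/p$ gives $a\in N_p$, and then $a\in p\Z^m$ by independence. This proves the claim.

Now let $x$ be any tuple and $I\in\Ld$. Since $P_I$ is free, there are a tuple $y$, unimodular at $I$, and integers $u_{ij}$ with $x_i-\sum_ju_{ij}y_j\in P(I)$. These differences lie in $P(J)$ for some $J\in\Ld_c$ with $J\subset I$. For $I'$ near $I$, we have $J\subset I'$ and $y$ is unimodular at $I'$. Hence $c_x(I')$ is the column span of $(u_{ij})$, and $c_x$ is locally constant.

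By Lemma~\ref{amalgam} and Proposition~\ref{split}, $P\oplus K\cong\Z(\Om')$ for some $\Ld$-group $K$ and $\Ld$-space $\Om'$. For $\Om''=\Om'\times\N$, the group $\Z(\Om'')$ is a sum of infinitely many copies of $P$ and $K$, so it absorbs $P$.
\end{proof}

\section{Labeled spaces with a prescribed complex}

\subsection{Tame morphisms}

Let $\Om$ and $\Om'$ be $\Ld$-spaces. A Boolean homomorphism $\theta:\CB(\Om)\to\CB(\Om')$ is {\it elementary} if $\iota(\theta(V))\subset\iota(V)$ for all $V$. A morphism $\Z(\Om)\to\Z(\Om')$ is {\it tame} if it has the form $\sum_a\pm\theta_{a*}$, where the $\theta_a$ are countably many elementary maps and, for each $V$, only finitely many $\theta_a(V)$ are nonempty. By cutting along a partition of $\Om$, we may always assume that the $\theta_a$ have compact domains.

The operator $1-\Phi$ of a regular system of elementary maps is tame. A general morphism is not, since an integer-valued finitely additive measure can have unbounded variation. We show that this difference disappears up to quasi-isomorphism.

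\begin{lem}\label{elementary}
If $V\in\CB(\Om)$ and $W\in\CB(\Om')$ satisfy $\iota(W)\subset\iota(V)$, then there is an elementary map with domain $V$ and range $W$.
\end{lem}

\begin{proof}
Put $\theta(V)=W$, and exhaust $\CB(V)$ by splitting one atom at a time. If $U=U_1\sqcup U_2$ and $\iota(\theta(U))\subset\iota(U_1)+\iota(U_2)$, split $\theta(U)$ into sets $\theta(U_i)$ with $\iota(\theta(U_i))\subset\iota(U_i)$.
\end{proof}

\begin{lem}\label{onestep}
Let $f:\Z(Y)\to\Z(\Om)$ be a morphism, where $Y$ and $\Om$ are $\Ld$-spaces, and let $F\subset\Z(Y)$ be finite. There are a $\Ld$-space $Y'$, a tame morphism $e:\Z(Y)\to\Z(Y')$ vanishing on $F$, and a morphism $\rho:\Z(Y')\to\Z(\Om)$ such that $f-\rho e$ is tame.
\end{lem}

\begin{proof}
Partition $Y$ into compact open sets $Y_i$ on which all members of $F$ are constant. Each $f(1_{Y_i})$ is a finite sum of terms $\pm1_W$ with $\iota(W)\subset\iota(Y_i)$. By Lemma~\ref{elementary}, there is a tame morphism $f_0$ that agrees with $f$ on every $1_{Y_i}$. The measures
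$$\mu_1(V)=\big(\iota(V),(f-f_0)(1_V)\big),\qquad\mu_2(V)=(\iota(V),0)$$
on $\CB(Y_i)$ have the same total mass. Lemma~\ref{amalgam} provides a compact $\Ld$-space $Y_i'$, a morphism $\rho_i:\Z(Y_i')\to\Z(\Om)$, and unital elementary maps $\theta_1,\theta_2:\CB(Y_i)\to\CB(Y_i')$. The difference $e_i=\theta_{1*}-\theta_{2*}$ satisfies $e_i(1_{Y_i})=0$, and $\rho_ie_i=f-f_0$ on $\Z(Y_i)$. Let $Y'=\bigsqcup_iY_i'$, and assemble $e$ and $\rho$ from the $e_i$ and $\rho_i$. Then $f-\rho e=f_0$.
\end{proof}

\begin{prop}\label{taming}
For every morphism $d:\Z(Y_0)\to\Z(\Om)$, there are a tame morphism $D:\Z(\Om_1)\to\Z(\Om_0)$ and a quasi-isomorphism from the complex $D$ to the complex $d$.
\end{prop}

\begin{proof}
Start with $\rho_0=d$ and apply Lemma~\ref{onestep} repeatedly. We obtain $\Ld$-spaces $Y_n$, morphisms $\rho_n:\Z(Y_n)\to\Z(\Om)$, and tame morphisms $e_n:\Z(Y_n)\to\Z(Y_{n+1})$ such that $\rho_n-\rho_{n+1}e_n$ is tame. Enumerate each $\Z(Y_k)$ when it is constructed. We require $e_n$ to vanish on $e_{n-1}\cdots e_k(x)$ for all $k\leq n$ and the first $n$ elements $x$ of $\Z(Y_k)$.

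Put $\Om_1=\bigsqcup_{n\geq0}Y_n$ and $\Om_0=\Om\sqcup\bigsqcup_{n\geq1}Y_n$. The $e_n$ define an endomorphism $e$ of $\Z(\Om_1)$, and every element is killed by a power of $e$. So $1-e$ is an automorphism of the $\Ld$-group $\Z(\Om_1)$. Define
$$D':\Z(\Om_1)\to\Z(\Om_0),\qquad D'\big((x_n)_{n\geq0}\big)=\Big(\sum_{n\geq0}\rho_nx_n,\ (x_n)_{n\geq1}\Big).$$
The maps $(x_n)\mapsto x_0$ and $(y,(x_n))\mapsto y-\sum_{n\geq1}\rho_nx_n$ form a chain map from $D'$ to $d$ which satisfies (\ref{qi}). The complex $D=D'(1-e)$ is isomorphic to $D'$. On $\Z(Y_n)$, its components are $\rho_n-\rho_{n+1}e_n$, the map $-e_n$, and the identity if $n\geq1$. Hence $D$ is tame.
\end{proof}

\subsection{Construction of the labeled space}

\begin{thm}\label{realize}
Let $d$ be a morphism between two $\Ld$-groups of the form $\Z(\Om)$. There are a $\Ld$-space $\widetilde\Om$ and a regular system $(\widetilde\Om,\theta)$ of elementary maps with the following properties:
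\begin{enumerate}
\item[(a)] There is a quasi-isomorphism from the complex $1-\Phi$ to the complex $d$.
\item[(b)] The map $I\mapsto H_I=\{V:\iota(V)\subset I\}$ is an isomorphism of $\Ld$ onto the lattice of hereditary saturated ideals of $\CB(\widetilde\Om)$.
\item[(c)] $C^*(\widetilde\Om,\theta)$ is purely infinite, and it is the $C^*$-algebra of a strongly disagreeable labeled space $(E,\CL,\CE)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{taming}, we may assume that
$$d=\sum_{k\in\N}\epsilon_k\tau_{k*}:\Z(\Om_1)\to\Z(\Om_0)$$
is tame, where $\epsilon_k=\pm1$ and the elementary maps $\tau_k$ have compact domains. Put $\Om=\Om_0\sqcup\Om_1$. After adding the identity map of a suitable $\Z(\Om')$ to $d$ (Lemma~\ref{amalgam}), we may assume that $\iota$ maps $\CB(\Om)$ onto $\Ld_c$.

(a) Write $[V,n]$ for the characteristic function of $V\times\{n\}\subset\Om\times\N$, and define an endomorphism $T$ of $\Z(\Om\times\N)$ by
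$$T[V,n]=\left\{\begin{array}{ll}
{[V,n]}-[V,n+1],&V\subset\Om_0,\\
{[V,n-1]},&V\subset\Om_1,\ n\geq1,\\
\sum_k\epsilon_k[\tau_k(V),k],&V\subset\Om_1,\ n=0.
\end{array}\right.$$
Restriction to $\Om_1\times\{0\}$ in the source, and summation over the levels $\Om_0\times\{n\}$ in the target, form a chain map from $T$ to $d$ which satisfies (\ref{qi}). Write $T=T_+-T_-$ by collecting terms according to their signs.

List the pairs $(V_n,W_n)$, $n\in\N$, of members of $\CB(\Om)$ with $\iota(W_n)\subset\iota(V_n)$. By Lemma~\ref{elementary}, choose elementary maps $\kappa_n$ with domain $V_n\times\{n\}$ and range $W_n\times\{n\}$. Let $S$ be the sum of the identity, the shift $[V,n]\mapsto[V,n+1]$, the shift $[V,n]\mapsto[V,n-1]$ (zero on level $0$), and all the $\kappa_{n*}$. On $\widetilde\Om=\Om\times\N\times\{1,2\}$, set
$$\Phi=\begin{pmatrix}2&T_++S\\1&1+T_-+S\end{pmatrix},\qquad\text{so that}\qquad
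1-\Phi=-\begin{pmatrix}1&T_++S\\1&T_-+S\end{pmatrix}.$$
The maps $(f_1,f_2)\mapsto f_2$ in the source and $(g_1,g_2)\mapsto g_2-g_1$ in the target form a chain map from $1-\Phi$ to $T$ which satisfies (\ref{qi}).

Each entry of $\Phi$ is a sum of identity maps, shifts, and copies of the $\tau_k$ and $\kappa_n$. Partition $\Om_0$ and $\Om_1$ into compact open sets, and call the copies of these sets in $\widetilde\Om$ {\it cells}. Cut the identity maps and shifts into their restrictions to cells. After discarding zero maps, we obtain elementary maps $\theta_a$ with compact domains such that $\Phi=\sum_a\theta_{a*}$. They have the following properties:
\begin{enumerate}
\item[(1)] for each $V$, only finitely many $\theta_a(V)$ are nonempty;
\item[(2)] each compact set meets only finitely many ranges $R_a$;
\item[(3)] for each cell, at least two letters act as the identity map of that cell.
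\end{enumerate}
For (2), note that the copies of $\tau_k$ and $\kappa_k$ land in level $k$. By (1) and (3), the $\theta_a$ form a regular system.

(b) Each $H_I$ is hereditary since the $\theta_a$ are elementary, and it is saturated by (3). The map $I\mapsto H_I$ is an order embedding because $\iota$ is onto $\Ld_c$.

Let $H$ be any hereditary ideal. The identity maps and shifts in $\Phi$ carry each copy $V\times\{n\}\times\{j\}$ of a set $V\in\CB(\Om)$ to every other copy in finitely many steps. So $H$ consists of the finite unions of copies of the members of an ideal $H_0$ of $\CB(\Om)$. The maps $\kappa_n$ show that $W\in H_0$ whenever $V\in H_0$ and $\iota(W)\subset\iota(V)$. By compactness, $H=H_I$ for $I=\sum_{V\in H_0}\iota(V)$.

(c) Let $f_a:R_a\to\widetilde\Om$ be the continuous map with $f_a^{-1}(V)=\theta_a(V)$. Choose a countable dense set $E^0\subset\widetilde\Om$ with $f_a(E^0\cap R_a)\subset E^0$ for all $a$. For each $v\in E^0\cap R_a$, draw an edge labeled $a$ from $f_a(v)$ to $v$. Identifying $V$ with $V\cap E^0$, we have $r(V,a)=\theta_a(V)$ and $r(a)=R_a$. Thus $(E,\CL,\CB(\widetilde\Om))$ is a weakly left-resolving labeled space whose $C^*$-algebra is $C^*(\widetilde\Om,\theta)$. It has no sinks by (3) and is set-finite by (1). It is receiver set-finite by (2) and compactness of the domains.

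The family $\CE$ contains the ranges of the copies of the $\kappa_n$, and every $W\in\CB(\Om)$ occurs as some $W_n$. Applying relative ranges and finite unions as in (b), we obtain all copies of $W$. Hence $\CE=\CB(\widetilde\Om)$.

If $V\notin H_I$, then the part of $V$ in some cell is not in $H_I$. So the labeled space is strongly disagreeable by (3) and Remarks~\ref{pi}.(c). Let $V\neq\emptyset$ lie in a cell, and let $a\neq b$ be letters as in (3). Then $s_ap_V$ and $s_bp_V$ have initial projection $p_V$ and orthogonal range projections under $p_V$. Thus $p_V$ is properly infinite, and the same holds for orthogonal sums of such projections. By Remarks~\ref{pi}.(c), $C^*(E,\CL,\CE)$ is purely infinite.
\end{proof}

\section{The class of purely infinite labeled graph $C^*$-algebras}

\subsection{From complexes to $\EE(X)$-equivalences}

We keep the notation $X$ and $\Ld$ of Section 4.

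\begin{lem}\label{Ehom}
Let $\Om$ be a $\Ld$-space and $D$ an even $C^*$-algebra over $X$. Then $K_0$ maps $\EE(X;C_0(\Om),D)$ bijectively onto the group of morphisms $\Z(\Om)\to K_0(D)$.
\end{lem}

\begin{proof}
Let $\LL_n$ be the lattice generated by $0$, $A$ and the first $n$ members of $\Ld_c$. It is the lattice of open sets of a space $X_n$ as in Remarks~\ref{Etheory}.(c), and its nonzero join-irreducible elements $\xi$ are the minimal open neighborhoods of the points of $X_n$. Decompose $Q=\Z(\Om)$ over $\LL_n$ as in (\ref{decomp}).

By Remarks~\ref{Etheory}.(a) and (d), a choice of bases of the groups $Q^\xi$ defines an $\EE(X_n)$-morphism from a $c_0$-sum of algebras $\mathbb C_\xi$ to $C_0(\Om)$. It is invertible by (\ref{decomp}) and Remarks~\ref{Etheory}.(b). Hence
$$\EE_*(X_n;C_0(\Om),D)=\prod_\xi\operatorname{Hom}\big(Q^\xi,K_*(D(\xi))\big).$$
This group vanishes in degree $1$. In degree $0$, it consists of the homomorphisms $Q\to K_0(D)$ that respect the subgroups indexed by $\LL_n$. A homomorphism doing so for every $n$ is the same thing as a morphism, so Remarks~\ref{Etheory}.(c) completes the proof.
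\end{proof}

A {\it presentation} of a $C^*$-algebra $B$ over $X$ is an exact triangle
$$SB\to D_1\to D_0\to B$$
with $D_0$ and $D_1$ even. Its {\it complex} is $K_0(D_1)\to K_0(D_0)$. The kernel and cokernel of this complex over $I$ are $K_1(B(I))$ and $K_0(B(I))$. The presentation is {\it Boolean} if each $D_i$ is $\EE(X)$-equivalent to $C_0(\Om_i)$ for a $\Ld$-space $\Om_i$. In that case all $B(I)$ are in the bootstrap class.

\begin{prop}\label{compare}
Let $B'$ be a $C^*$-algebra over $X$ with a presentation whose complex is $d'$.
\begin{enumerate}
\item[(a)] Suppose that $B$ has a Boolean presentation with complex $d$. For every chain map from $d$ to $d'$, there is $\gamma\in\EE(X;B,B')$ which acts on each $K_*(B(I))$ as the chain map does. If the chain map is a quasi-isomorphism and all $B'(I)$ are in the bootstrap class, then $\gamma$ is invertible.
\item[(b)] For every morphism $d:\Z(\Om_1)\to\Z(\Om_0)$, there is a strongly disagreeable labeled space whose $C^*$-algebra is purely infinite, is tight over $X$, and has a Boolean presentation with complex $d$.
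\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma~\ref{Ehom}, the chain map lifts to a commuting square in $\EE(X)$. Complete this square to a morphism of exact triangles, and let $\gamma$ be its third component. The last assertion follows from Remarks~\ref{Etheory}.(b).

(b) Let $B=C^*(\widetilde\Om,\theta)$ be given by Theorem~\ref{realize}. All its ideals are gauge-invariant, so $B(I)=I_{H_I}$ makes it tight over $X$. Let $M$ be the mapping cone of the $X$-equivariant inclusion $C_0(\widetilde\Om)\to B$. By Lemma~\ref{toeplitz}, $K_1(M/M(I))=0$ for all $I$, and $K_0(M)\to K_0(M/M(I))$ is the surjection $\Z(\widetilde\Om)\to\Z(\widetilde\Om)_I$. Hence $M$ is even, and $K_0(M)=\Z(\widetilde\Om)$ as a $\Ld$-group.

Each $M(I)$ is an extension of a commutative algebra by $SB(I)$, so it is in the bootstrap class by Proposition~\ref{necessary}. By Lemma~\ref{Ehom} and Remarks~\ref{Etheory}.(b), $M$ is $\EE(X)$-equivalent to $C_0(\widetilde\Om)$. Thus $B$ has a Boolean presentation with complex $1-\Phi$.

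Finally, lift $d$ to $\EE(X;C_0(\Om_1),C_0(\Om_0))$. A cone of this lift has a Boolean presentation with complex $d$, and it is $\EE(X)$-equivalent to $B$ by (a) and Theorem~\ref{realize}.(a).
\end{proof}

\subsection{The characterization}

\begin{thm}\label{main}
For a nonzero separable purely infinite $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is stably isomorphic to $C^*(E,\CL,\CE)$ for a strongly disagreeable labeled space $(E,\CL,\CE)$.
\item[(b)] $A$ is stably isomorphic to a labeled graph $C^*$-algebra.
\item[(c)] $A$ is nuclear and has real rank zero, all its ideals satisfy the UCT, and it satisfies {\rm (F)} and {\rm (O)}.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Proposition~\ref{necessary}.

Assume (c). We may take $A$ to be stable. By Lemma~\ref{complexA}, $A$ has a presentation whose complex is $d:P\to\Z(\Om)$. Let $\Om''$ be as in Proposition~\ref{fd}. Both terms of the complex
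$$d\oplus1:P\oplus\Z(\Om'')\to\Z(\Om)\oplus\Z(\Om'')$$
come from $\Ld$-spaces, and the projection onto $d$ is a quasi-isomorphism. Let $B=C^*(E,\CL,\CE)$ be given by Proposition~\ref{compare}.(b) for $d\oplus1$. By Proposition~\ref{compare}.(a), $B$ is $\EE(X)$-equivalent to $A$.

Both $A$ and $B\otimes\CK$ are nuclear, stable, purely infinite and of real rank zero, the latter by Proposition~\ref{necessary}. So they are $\CO_\infty$-stable by Remarks~\ref{pi}.(a). They are also tight over $X$, and Theorem~\ref{kirchberg}.(a) gives $A\cong B\otimes\CK$.
\end{proof}

\begin{cor}\label{cor}
Let $A$ be a nonzero separable nuclear $C^*$-algebra.
\begin{enumerate}
\item[(a)] $A\otimes\CO_2$ is stably isomorphic to a labeled graph $C^*$-algebra if and only if $\Prim(A)$ has a basis of compact open sets.
\item[(b)] If $A$ is AF, then $A\otimes\CO_\infty$ is stably isomorphic to a labeled graph $C^*$-algebra.
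\end{enumerate}
\end{cor}

\begin{proof}
Both tensor products are purely infinite and have the same ideal lattice as $A$. In (a), all subquotients are $KK$-equivalent to zero. So real rank zero is the only condition of Theorem~\ref{main}.(c) that can fail, and Remarks~\ref{pi}.(a) applies. In (b), all subquotients are $KK$-equivalent to AF algebras. They therefore satisfy the UCT and have vanishing $K_1$ with all coefficients, and real rank zero again follows from Remarks~\ref{pi}.(a).
\end{proof}

\subsection{Inductive limits}

The next theorem applies to both algebras of Example~\ref{example}. It shows in particular that the class described in Theorem~\ref{main} is not closed under inductive limits.

\begin{thm}\label{limits}
For a nonzero separable purely infinite $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item[(a)] $A\otimes\CK\cong\varinjlim B_n\otimes\CK$ for a sequence of purely infinite labeled graph $C^*$-algebras $B_n$.
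\item[(b)] $A$ is nuclear and has real rank zero, all its ideals satisfy the UCT, and $K_1(A/I)$ is torsion-free for every ideal $I$.
\end{enumerate}
In this case, all the $B_n$ can be taken equal.
\end{thm}

\begin{proof}
Ideals and quotients of an inductive limit are limits of ideals and quotients of its terms. So (a) implies (b) by Proposition~\ref{necessary}.

Assume (b), with $A$ stable. Let $d:P\to Q$ be the complex of $A$, so that all $P_I$ are torsion-free. Choose a strict surjection $\ep:Q'=\Z(\Om')\to P$, and let $K$ be its kernel.

For each $x\in K$, there is a morphism $k:Q'\to K$ with $k(x)=x$. (This is a filtered form of Villamayor's criterion for flatness.) Indeed, $K_I$ is a pure subgroup of the free group $Q'_I$, so $x$ has the same content in $K$ as in $Q'$. Thus Proposition~\ref{split} applies to the projection $Q'\oplus K\to Q'$ and the element $(x,x)$. By a diagonal argument we can now choose morphisms $k_n:Q'\to K$ such that
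\begin{equation}\label{die}
(1-k_n)\cdots(1-k_{j+1})(1-k_j)x=0
\end{equation}
for every $j$, every $x\in K$, and all sufficiently large $n$.

Let $B$ be the stabilization of the algebra given by Proposition~\ref{compare}.(b) for the complex $d\ep$. The connecting morphism $\partial\in\EE_1(X;B,C_0(\Om'))$ of its presentation identifies $K_1(B(I))$ with the kernel of $d\ep$ on $Q'(I)$. Let $\gamma\in\EE(X;B,A)$ correspond to the chain map $(\ep,1)$. For every $I$, it is bijective on $K_0(B(I))$, and it maps $K_1(B(I))$ onto $K_1(I)$ with kernel $K(I)$.

Complete $\gamma$ to an exact triangle $SA\to F\xrightarrow{i}B\to A$. Then $K_0(F(I))=0$, and $i$ identifies $K_1(F(I))$ with $K(I)$. Hence $SF$ is even, and by Lemma~\ref{Ehom} there are $\omega_n\in\EE_1(X;C_0(\Om'),F)$ such that $i\omega_n\partial$ acts on $K_1(B)$ as $k_n$. Put
$$\eta_n=1-i\omega_n\partial\in\EE(X;B,B).$$
Then $\gamma\eta_n=\gamma$, since $\gamma i=0$. Moreover, $\eta_n$ acts as the identity on $K_0(B(I))$ and as $1-k_n$ on $K_1(B(I))$.

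By Theorem~\ref{kirchberg}.(b), $\eta_n$ and $\gamma$ are represented by $X$-full homomorphisms $\varphi_n:B\to B$ and $\psi:B\to A$, and $\psi\varphi_n$ is approximately unitarily equivalent to $\psi$. The limit $B_\infty=\varinjlim(B,\varphi_n)$ is tight over $X$ because the $\varphi_n$ are $X$-full. It is nuclear, stable, purely infinite and of real rank zero, and its ideals satisfy the UCT. The usual one-sided approximate intertwining gives a homomorphism $B_\infty\to A$ whose restriction to each term is approximately unitarily equivalent to $\psi$. This homomorphism is $X$-equivariant, and by (\ref{die}) it induces isomorphisms $K_*(B_\infty(I))\to K_*(I)$ for all $I$. Therefore $B_\infty\cong A$ by Remarks~\ref{Etheory}.(b) and Theorem~\ref{kirchberg}.(a).
\end{proof}

\end{document}
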